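\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{que}{Question}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\p}{\mathfrak{p}}

\begin{document}

\title{A short proof that linear $k$-graphs can have arbitrarily small positive codegree Tur\'an density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The codegree Tur\'an density $\pi_{\co}(F)$ of a $k$-graph $F$ is the asymptotic threshold, as a proportion of the number of vertices, above which the minimum codegree forces a copy of $F$. Answering a question of Ding, Lamaison, Liu, Wang and Yang, Fang and Chen constructed linear $k$-graphs for which this density is positive but arbitrarily small. Their proof relies on the Piga--Sch\"ulke theorem on zycles, the invariance of $\pi_{\co}$ under blow-ups, and the Lifting-the-Exponent Lemma. We give a short, self-contained proof of their theorem that uses none of these results. The upper bound comes from a cycle of a map on the rows of a random array, and the lower bound from a single divisibility.
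\end{abstract}

\section{Introduction}\label{sec1}

The Tur\'an problem for a $k$-uniform hypergraph (a $k$-graph) $F$ asks how many edges force a copy of $F$. Mubayi and Zhao~\cite{mubayi} studied the version in which the number of edges is replaced by the minimum codegree. For a $k$-graph $H$, write $\delta_{\co}(H)$ for the largest integer $\delta$ such that any $k-1$ vertices of $H$ lie together in at least $\delta$ edges. Let $\ex_{\co}(n,F)$ be the maximum of $\delta_{\co}(H)$ over the $F$-free $k$-graphs $H$ with $n$ vertices. The \emph{codegree Tur\'an density} of $F$, shown in~\cite{mubayi} to be well defined, is
\[
\pi_{\co}(F)=\lim_{n\to\infty}\frac{\ex_{\co}(n,F)}{n}.
\]

For every $k\ge3$, Piga and Sch\"ulke~\cite{piga} found $k$-graphs, called zycles, with arbitrarily small positive codegree Tur\'an density. Further accumulation points were obtained by Li, Liu, Sch\"ulke and Sun~\cite{li}. Call a hypergraph \emph{linear} if no two of its edges share two vertices. Zycles are not linear, and the study of $3$-graphs with $\pi_{\co}(F)=0$ led to the following question.

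\begin{que}[Ding, Lamaison, Liu, Wang and Yang, \cite{ding}]\label{que}
Can the codegree Tur\'an density of a linear $3$-graph be positive and arbitrarily small?
\end{que}

Fang and Chen~\cite{fang} showed that it can, in every uniformity $k\ge3$, by means of the hypergraphs below. Throughout, $[r]=\{1,\dots,r\}$ and $J=\{0,1,\dots,k-2\}$.

\begin{defi}[Fang and Chen, \cite{fang}]\label{defO}
Let $\ell\ge k\ge3$ be integers and let $\p\ge k-1$ be a prime. Regard $J$ as a subset of the field $\F_{\p}$, and fix distinct elements $\alpha_0=0,\alpha_1,\dots,\alpha_{k-2}$ of $\F_{\p}$. The $k$-graph $O^{(k)}_{\ell,\p}$ has $\ell$ disjoint layers of vertices
\[
L_t=\{v^t_{i,j}: i\in\F_{\p},\ j\in J\}\qquad(t\in\Z_\ell),
\]
and its edges are the sets
\[
e(i,j,t)=\{v^{t+1}_{0,j}\}\cup\{v^t_{\alpha_jx+i,\,x}:x\in J\}
\qquad(i\in\F_{\p},\ j\in J,\ t\in\Z_\ell).
\]
\end{defi}

Our purpose is to give a simpler proof of their theorem. It is stated in~\cite{fang} under the additional assumption $\p\ne k$, which we do not need.

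\begin{theo}[Fang and Chen, \cite{fang}]\label{main}
Fix $k$, $\p$ and $\alpha_0,\dots,\alpha_{k-2}$ as in Definition~\ref{defO}, and let $\varepsilon>0$. Then some integer $\ell\ge k$ satisfies
\[
0<\pi_{\co}(O^{(k)}_{\ell,\p})<\varepsilon.
\]
\end{theo}

In~\cite{fang}, the upper bound is deduced from the blow-up invariance of $\pi_{\co}$~\cite{mubayi} and the upper bound for zycles~\cite{piga}. The latter is proved by an iterated averaging over back neighbourhoods, followed by supersaturation. We bypass both results with one observation. Among a large constant number of random $(k-1)$-tuples of vertices, it is likely that each has another in its neighbourhood. This defines a map from a finite set to itself, and such a map has a cycle. Taking $\ell$ to be a factorial and winding around a shorter cycle is an idea from~\cite{piga}. Sampling boundedly many vertices and blowing up a frequent pattern is also a known method; see~\cite{mubayi} and, closest to our use of it, \cite[Section~2]{ding}.

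For the lower bound we keep the sum construction and the recurrence of~\cite{fang}; a similar recurrence, modulo a large prime, appears in~\cite{piga}. The difference is that we build the modulus from the very coefficient that the recurrence produces. The case distinction on $k$, the coprimality arguments, the $p$-adic valuations and the Lifting-the-Exponent Lemma then become unnecessary. The resulting positive constant is smaller than the one obtained in the course of the proof in~\cite{fang}, but its value plays no part in Theorem~\ref{main}. A general criterion for $\pi_{\co}(F)>0$ has since been proved by Yang, Fang and Chen~\cite{yang}, through a longer argument with labelled trees, and for $k=3$ also by King, Piga, Sales and Sch\"ulke~\cite{king}. We do not use it.

\section{Preliminaries}\label{sec2}

We need one construction and one standard lemma. The construction is the sum hypergraph of~\cite{fang}, with its vertices renamed so that the edge condition is homogeneous. This corresponds, up to sign, to the substitution $Y=kx-1$ made there.

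\begin{defi}\label{defG}
For positive integers $m$ and $n$, let $G_m(n)$ be the $k$-graph on the set of integers $\{1+ks:0\le s<n\}$ whose edges are the $k$-sets with sum divisible by $km$.
\end{defi}

Distinct vertices $1+ks_1,\dots,1+ks_k$ form an edge exactly when $m$ divides $1+s_1+\dots+s_k$. Given $s_1,\dots,s_{k-1}$, this holds for all $s_k$ in one residue class modulo $m$. Hence
\begin{equation}\label{codeg}
\delta_{\co}(G_m(n))\ge\lfloor n/m\rfloor-(k-1).
\end{equation}

The lemma says that a dense set of $r$-tuples contains a product. We include the usual convexity proof.

\begin{lem}[Erd\H{o}s, \cite{erdos}]\label{box}
Let $r,c$ be positive integers, let $\eta>0$, and let $V$ be a set of size $n>(cr)^2\eta^{-c^r}$. If $A\subseteq V^r$ and $|A|\ge\eta n^r$, then $U_1\times\dots\times U_r\subseteq A$ for some pairwise disjoint $c$-sets $U_1,\dots,U_r\subseteq V$.
\end{lem}

\begin{proof}
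Choose $u_{s,h}\in V$, for $s\in[r]$ and $h\in[c]$, independently and uniformly, and put $U_s=\{u_{s,1},\dots,u_{s,c}\}$. For $0\le s\le r$, let $E_s$ be the event
\[
U_1\times\dots\times U_s\times\{u_{s+1,1}\}\times\dots\times\{u_{r,1}\}\subseteq A.
\]
Let $s\ge1$. Once all $u_{s',h}$ with $s'\ne s$ are fixed, $E_{s-1}$ is a condition on $u_{s,1}$, of probability $q$ say, and $E_s$ is the same condition imposed on each of $u_{s,1},\dots,u_{s,c}$. By convexity,
\[
\Pr(E_s)=\mathbb E(q^c)\ge(\mathbb Eq)^c=\Pr(E_{s-1})^c.
\]
As $\Pr(E_0)\ge\eta$, we get $\Pr(E_r)\ge\eta^{c^r}>(cr)^2/n$. Some two of the $u_{s,h}$ coincide with probability at most $(cr)^2/n$, so $E_r$ holds for a choice in which they are all distinct.
\end{proof}

\section{Proof of the main theorem}\label{sec3}

Write $O=O^{(k)}_{\ell,\p}$. Since $i\mapsto\alpha_jx+i$ permutes $\F_{\p}$, we have the following property.
\begin{itemize}
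\item[$(*)$] For fixed $j$ and $t$, the $\p$ edges $e(i,j,t)$ all contain $v^{t+1}_{0,j}$, and after deleting this vertex they partition $L_t$.
\end{itemize}
The next lemma serves only to connect Theorem~\ref{main} with Question~\ref{que}.

\begin{lem}[Fang and Chen, \cite{fang}]
No two edges of $O$ share two vertices.
\end{lem}

\begin{proof}
Consider distinct edges $e(i,j,t)$ and $e(i',j',t')$. If $t\ne t'$, then, as $\ell\ge3$, at most one layer meets both, and one of the two edges has a single vertex in that layer. If $t=t'$ and $j=j'$, apply $(*)$. If $t=t'$ and $j\ne j'$, the common vertices correspond to the solutions $x\in J$ of $(\alpha_j-\alpha_{j'})x=i'-i$ in $\F_{\p}$, of which there is at most one.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{main}}]
We may assume $\varepsilon\le1$. Put $d=\varepsilon/2$, choose an integer $M\ge k$ with $M(1-d^{k-1})^{M-1}\le1/4$, and set $\ell=M!$.

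\medskip
\noindent\emph{The upper bound.}
Let $H$ be a $k$-graph on $n$ vertices with $\delta_{\co}(H)\ge dn$, where $n$ is large in terms of $k$, $\p$ and $M$. We show that $H$ contains $O$.

Fill an array $(u_{a,j})_{a\in[M],\,j\in J}$ with independent, uniformly random vertices of $H$. Write $a\to b$ if
\[
\{u_{a,0},\dots,u_{a,k-2},u_{b,j}\}\in E(H)\quad\text{for every }j\in J.
\]
Note that $a\to a$ never holds. Row $a$ has a repeated entry with probability at most $k^2/n$. Given any value of row $a$ without repetition, the $M-1$ events $a\to b$ with $b\ne a$ are independent, and each has probability at least $d^{k-1}$. So the probability that some $a$ has no $b$ with $a\to b$ is at most
\[
Mk^2/n+M(1-d^{k-1})^{M-1}\le1/2.
\]
Therefore one of the $M^M$ maps $f\colon[M]\to[M]$ has the property that at least a $1/(2M^M)$ fraction of all arrays satisfy
\begin{equation}\label{arrow}
a\to f(a)\quad\text{for every }a\in[M].
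\end{equation}
In particular, $f(a)\ne a$ for all $a$. By Lemma~\ref{box} with $r=M(k-1)$, $c=\p\ell$ and $\eta=1/(2M^M)$, there are pairwise disjoint sets $U_{a,j}\subseteq V(H)$ of size $\p\ell$ such that \eqref{arrow} holds whenever $u_{a,j}\in U_{a,j}$ for all $a$ and $j$.

The map $f$ has a cycle. Its length is at most $M$ and so divides $\ell$. Going around it repeatedly gives a sequence $(a_t)_{t\in\Z_\ell}$ with $a_{t+1}=f(a_t)$ for all $t\in\Z_\ell$. Send each vertex $v^t_{i,j}$ of $O$ into $U_{a_t,j}$. This can be done injectively, because only $\p\ell$ vertices of $O$ have a given second subscript $j$. The image of $e(i,j,t)$ consists of one vertex from each of the $k$ different sets
\[
U_{a_t,0},\ \dots,\ U_{a_t,k-2},\ U_{f(a_t),j},
\]
so it is an edge of $H$ by \eqref{arrow}. Thus $\pi_{\co}(O)\le d<\varepsilon$.

\medskip
\noindent\emph{The lower bound.}
Let
\[
m=\p\,\bigl|(1-k)^\ell-1\bigr|,
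\]
which is positive since $k\ge3$. Suppose that $G_m(n)$ contains a copy of $O$, and identify each $v^t_{i,j}$ with the integer representing it. Adding up the edges in $(*)$ gives
\[
\p\,v^{t+1}_{0,j}+\sum_{v\in L_t}v\equiv0\pmod{km}.
\]
Hence, for every $t\in\Z_\ell$, the residue $y_t$ of $\p\,v^t_{0,j}$ modulo $km$ is the same for all $j\in J$. Multiplying the sum of the edge $e(0,0,t)=\{v^{t+1}_{0,0},v^t_{0,0},\dots,v^t_{0,k-2}\}$ by $\p$, we obtain
\[
y_{t+1}\equiv(1-k)y_t\pmod{km}.
\]
After $\ell$ steps this yields $\bigl((1-k)^\ell-1\bigr)y_0\equiv0\pmod{km}$, which says that $km$ divides $m\,v^0_{0,0}$. So $k$ divides $v^0_{0,0}$, whereas every vertex of $G_m(n)$ is congruent to $1$ modulo $k$. Thus $G_m(n)$ is $O$-free for every $n$, and \eqref{codeg} gives $\pi_{\co}(O)\ge1/m>0$.
\end{proof}

\end{document}
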